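# Degeneracy and stability of the ppσ-network in pnictide and chalcogenide alloys: An extensive entropy without coordination defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhugayevych and Lubchenko described chalcogenide glasses as distorted versions of octet-obeying parent structures on the simple cubic lattice, and argued qualitatively that such networks are both stable and highly degenerate. The degeneracy was subsequently attributed to malcoordinated atoms. Here we prove that the defect-free structures alone have an extensive entropy. We bracket it in closed form at every composition. For a vacancy-free alloy with the As₂Se₃ stoichiometry, it lies between 0.9766 and 0.9796 $k_B$ per atom. The entropy remains extensive under perfect chemical order, where no homopolar bonds are present. In the ppσ tight-binding model, every chemically ordered network is an insulator, and all such networks have the same binding energy to within a few percent. Exponentially many of them have exactly the same spectrum and, for parameters typical of As₂Se₃, lie within about 0.05 eV per atom of the best one.

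## I. Introduction

A theory of a semiconductor glass must account for two properties that are hard to reconcile. The material is bonded almost as well as its crystal, yet its melt samples exponentially many distinct structures. Zhugayevych and Lubchenko (ZL) [1] addressed this problem for alloys of pnictogens (Pn) and chalcogens (Ch), building on work of Burdett and McLarnan [2]. They place atoms and vacancies on a simple cubic lattice, and give each pnictogen three links and each chalcogen two, all at right angles. In the resulting *parent structure*, links stand for covalent ppσ bonds and unlinked contacts for weaker, secondary bonds. ZL noted that these rules define a vertex model, but did not compute its entropy. Their case for degeneracy and stability was qualitative.

The companion article [3] counted the structures in which every site has three links. Each lattice line is then perfectly dimerized, so a cube of side $L$ has only $2^{3L^2}$ structures. It was further argued that stoichiometry and the octet rule can generally be met together only in crystals. The conclusion was that defect-free structures cannot supply a bulk entropy, which must come from under- and over-coordinated atoms. The area law is restated in the review [4]. Later studies generated amorphous samples numerically and examined their midgap states [5]. Separately, Pauling-type entropy estimates, without error bounds, have been made for right-angled networks in oxynitride perovskites and related solids [6,7].

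The aim of this article is to replace the qualitative statements of Ref. [1] with proved, quantitative ones. We find that the count of Ref. [3] is correct for a pure pnictogen, but that the conclusion drawn from it fails at any nonzero chalcogen content.

In Section II, we bound the entropy of the vertex model from both sides. In Section III, we impose perfect chemical order, show that the entropy survives, and bound the gap and the binding energy of every such network. The proofs are in the Appendices. All numbers quoted are evaluations of closed formulas.

## II. Defect-free ppσ-networks: the role of the lone pairs

The *state* of a site is the set of links on its six edges. A state is allowed if no two of its links are collinear. There are $g_z=1,6,12,8$ allowed states with $z=0,1,2,3$ links. They describe a vacancy, a halogen, a chalcogen, and a pnictogen, respectively. The one axis along which a chalcogen has no link carries its lone pair. A parent structure assigns an allowed state to every site, consistently on shared edges. It thus contains no malcoordinated atoms.

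Let $\rho_z$ be the desired fraction of sites with $z$ links. Take a cube of even side $L$ with no links crossing its surface. Let $\Omega$ be the number of parent structures in which each fraction is within $\delta$ of $\rho_z$. The entropy per site, in units of $k_B$, is

$$s=\lim_{\delta\to0}\,\lim_{L\to\infty}L^{-3}\ln\Omega .\tag{1}$$

Our bounds hold whether the inner limit is read as an upper or a lower limit.

Let $\pi$ be the distribution that gives each state with $z$ links the probability $\rho_z/g_z$. Call the edges pointing along $-x,-y,-z$ *incoming*. Under $\pi$, the probability that a given edge is linked, and that of a given incoming pattern with $k$ links, are

$$q=\frac16\sum_z z\rho_z,\qquad P_k=\sum_{z\ge k}\binom{3-k}{z-k}\frac{\rho_z}{g_z}.\tag{2}$$

The corresponding Shannon entropies are

$$H(\pi)=-\sum_z\rho_z\ln\frac{\rho_z}{g_z},\qquad H(P)=-\sum_k\binom3kP_k\ln P_k,$$

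and $h(q)=-q\ln q-(1-q)\ln(1-q)$. We prove in Appendix A that, **at every composition,**

$$s_-\equiv H(\pi)-3h(q)\;\le\;s\;\le\;H(\pi)-H(P)\equiv s_+ .\tag{3}$$

The left side is an estimate of the Pauling–Bethe type. Equation (3) shows that this estimate is a true lower bound, and that its error is at most the total correlation among three perpendicular edges of one site.

This correlation is small. For the vacancy-free alloy Pn$_{1-x}$Ch$_x$, we obtain

$$s_-=h(x)+x\ln\tfrac32+3\left[\ln2-h\!\left(\tfrac12-\tfrac x6\right)\right],\qquad 0\le s-s_-\le\frac{7x^4}{128}.\tag{4}$$

Hence $s>0$ for all $x>0$, and $s=h(x)+x\ln\frac32+x^2/6+O(x^4)$. At the Pn₂Ch₃ stoichiometry, all twenty states are equally likely under $\pi$, and Eq. (3) reads

$$\ln20-3h(2/5)\le s\le\frac{14\ln2+9\ln3}{20}.\tag{5}$$

The two sides differ by 0.3%. Further cases are listed in Table I.

**Table I.** Bounds on the entropy per *atom*, in units of $k_B$, rounded outward. The last row follows from Eq. (6) and the others from Eq. (3).

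| Composition | Vacant sites | Lower | Upper |
|---|---|---|---|
| Pn | 0 | 0 | 0 |
| PnCh | 0 | 0.9377 | 0.9391 |
| Pn₂Ch₃ | 0 | 0.9766 | 0.9796 |
| Ch | 0 | 0.5753 | 0.6213 |
| Pn₂Ch₃ | 1/6 | 1.2449 | 1.2569 |
| Pn₂Ch₃, chemically ordered | 1/6 | 0.1726 | 0.4979 |

The area law fails for a simple reason. A lone pair puts two unlinked edges in a row, and so reverses the dimerization of its line. At a pnictogen, such a reversal would be a coordination defect. At a chalcogen, the octet rule requires it, and the atom may place it on any of three lines.

The disorder involves the atoms as well as the links. Once the species and the lone-pair axes are given, the links follow line by line from the surface. An arrangement of pnictogens, vacancies, and $N_{\rm Ch}$ chalcogens therefore supports at most $3^{N_{\rm Ch}}$ parent structures. For vacancy-free Pn₂Ch₃, the admissible atomic arrangements alone have an entropy of at least $0.9766-\frac35\ln3>0.31$ per atom.

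The general techniques behind Eq. (3) are known. The upper bound uses conditional entropy, as in Ref. [8]. The lower bound uses conditionally independent gluing [9], the entropic form of the Rayleigh-quotient bounds for symmetric transfer matrices [10]. Bethe lower bounds also follow from real-stable polynomials [11], but that hypothesis excludes the mixture of pnictogens, chalcogens, and mobile vacancies.

The pure chalcogen allows a comparison with a recent general result. Its structures are perfect matchings of a bipartite graph of girth 12 with four nodes per atom, namely three orbitals and a lone pair. The optimal girth-dependent bound of Dong and Jain [12] then leaves an interval of width $\frac13\ln2=0.231$. Equation (3) leaves 0.046.

## III. Chemically ordered ppσ-networks as degenerate insulators

The structures counted above may contain homopolar bonds, which real alloys tend to avoid. To exclude them, we use the rocksalt pattern from which Ref. [3] derives the Pn₂Ch₃ crystal. Take a periodic box with $L$ divisible by 12. Call a parent structure *chemically ordered* if every site with odd $x+y+z$ holds a chalcogen, while every even site holds a pnictogen or is vacant. Counting links gives $3N_{\rm Pn}=2N_{\rm Ch}$. The stoichiometry is thus exactly Pn₂Ch₃, with $N=5L^3/6$ atoms.

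We prove in Appendix B that the number of these structures satisfies

$$\frac35\ln\frac43\;\le\;\frac{\ln\Omega_{\rm ord}}N\;\le\;\frac{3\ln3+5\ln5-2\ln2}{20}+O(1/L).\tag{6}$$

The lower bound holds already for a single atomic arrangement, in which the vacancies fill the planes $x+y+z\equiv0\pmod 6$. This is the Ch–Pn–Ch–Pn–Ch layering familiar from Sb₂Te₃. We call the parent structures built on it *layered*.

The vacancies need not be periodic, however. Appendix B gives a nine-site rearrangement that moves one pnictogen into a vacancy and leaves every atom correctly coordinated. Independent use of this move shows that

$$\text{the ordered structures realize at least }2^{N/20}\text{ distinct atomic arrangements.}\tag{7}$$

Exact stoichiometry, the octet rule, and perfect chemical order together do not force a crystal.

We turn to stability. Give each atom three $p$ orbitals, of energy $+\epsilon$ on pnictogens and $-\epsilon$ on chalcogens, where $\epsilon\ge0$. The two species contribute three and four electrons, respectively. Two orbitals pointing along a shared edge are coupled by $t$ if the edge is linked and by $t'$ if it is not, with $0<t'<t$. The following statements, proved in Appendix C, hold to all orders in $t'/t$.

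First, every chemically ordered structure has a gap

$$E_g\ge\epsilon+\sqrt{\epsilon^2+(t-t')^2}.\tag{8}$$

This is an octahedral counterpart of the Weaire–Thorpe theorem for tetrahedral networks [13]. It remains valid for nonuniform transfer integrals, provided the covalent ones are at least $t$ and the secondary ones at most $t'$ in magnitude. One may also add any Pn–Ch coupling of operator norm $\kappa<t-t'$, such as a ppπ term. Then $t-t'$ is replaced by $t-t'-\kappa$.

Second, for uniform $t$ and $t'$, define

$$W=\sqrt{\epsilon^2+t^2+t'^2},\qquad G(\lambda)=4W-2\sqrt{W^2+\lambda}-2\sqrt{W^2-\lambda}.$$

The electronic energy $E$ of every chemically ordered structure, measured from that of the isolated atoms, obeys

$$0\le\frac EN+\frac{12}5W\le\frac3{10}\,G(2tt').\tag{9}$$

All these structures have the same numbers of linked and unlinked contacts. A pairwise core repulsion that depends only on the type of contact therefore shifts them equally.

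Third, all layered structures, of which there are at least $(4/3)^{3N/5}$, have **exactly the same spectrum**. Their common energy is

$$\frac EN+\frac{12}5W=\frac{2G(tt')+G(t'^2)}5 .\tag{10}$$

By the left inequality in Eq. (9), this number also bounds their excess energy over any chemically ordered crystal. Table II evaluates Eqs. (8)–(10).

**Table II.** Rounded energies in eV for $t=3$ eV and $\epsilon=0.3$ eV. These values and the range of $t'/t$ are representative of As₂Se₃ according to Tables I and II of Ref. [1]. The last three columns are per atom.

| $t'/t$ | Gap bound | $12W/5$ | Excess bound, all ordered | Excess bound, layered |
|---|---|---|---|---|
| 0.2 | 2.72 | 7.38 | 0.070 | 0.023 |
| 0.3 | 2.42 | 7.55 | 0.156 | 0.050 |
| 0.4 | 2.12 | 7.79 | 0.273 | 0.085 |

An exponentially large family thus lies within about one percent of the optimal binding energy. This is the scale that ZL inferred from thermodynamic data [1]. Here it follows from the Hamiltonian.

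Finally, a weaker gap bound holds for *any* parent structure of pnictogens, chalcogens, and vacancies, with any number of homopolar contacts:

$$E_g\ge\min\{\,t-3t',\;2(t-t'-\epsilon)\,\}.\tag{11}$$

The second entry is positive when $\epsilon<t-t'$, a condition of the same form as the electronegativity restriction in Eq. (2) of Ref. [1]. The first requires $t'<t/3$. Chemical order removes both restrictions.

## IV. Concluding Remarks

We have shown that the structural model of Ref. [1] has an extensive entropy with no coordination defects, and have determined that entropy to within 1% for Pn₂Ch₃, both without vacancies and with one site in six vacant. Under perfect chemical order, extensive degeneracy, a uniform gap, and nearly optimal binding hold simultaneously. Malcoordinated atoms may still form thermally, mediate transport, and host midgap states, as proposed in Ref. [3]. They are not needed to produce the degeneracy.

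These are results about parent structures. Relaxation need not map them one-to-one onto mechanically stable states, so Table I is not a prediction of the calorimetric entropy. Equations (9) and (10) omit $sp$-mixing, ppπ coupling, and elastic relaxation, which will generally lift the exact degeneracy. We have not computed any barriers. In the chemically ordered case, the two entropy bounds still differ by a factor of about three.

## Appendix A: Bounds on the entropy

**Upper bound.** Choose one of the $\Omega$ structures uniformly, and reveal the site states $\sigma_i$ in lexicographic order. Each incoming edge of a site either belongs to an earlier site or crosses the surface and is unlinked. The incoming pattern $\mathrm{in}_i$ is therefore known when site $i$ is reached. By the chain rule,

$$\ln\Omega\le\sum_iH(\sigma_i\,|\,\mathrm{in}_i)\le L^3H_{\bar\pi}(\sigma\,|\,\mathrm{in}).\tag{A1}$$

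Here $\bar\pi$ is the state distribution averaged over sites, and the second step uses concavity of conditional entropy.

The ensemble is invariant under the 48 symmetries of the cube, and hence so is $\bar\pi$. The states with given $z$ form a single orbit. Thus $\bar\pi$ is the distribution $\pi$ for a composition within $\delta$ of $\rho$. Since $H_\pi(\sigma|\mathrm{in})=H(\pi)-H(P)$ is continuous in $\rho$, we get $s\le s_+$.

**Lower bound.** We construct a random structure of large entropy in three steps.

*(i) Gluing.* For now, allow links to dangle from the surface of a box. Call a distribution $\mu$ of such structures *good* if it is invariant under reflection in the three midplanes and every site has distribution $\pi$. A single site with distribution $\pi$ is good.

For good $\mu$, the patterns of dangling links on the two $x$ faces have the same distribution $\nu$. Put $\ell$ boxes in a row along $x$. Draw the first from $\mu$. Draw each later one from $\mu$, conditioned on its left face matching the preceding right face. By induction, each box has distribution $\mu$. A matching sequence $\omega_1,\dots,\omega_\ell$ with interface patterns $f_j$ has probability

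$$\mu'(\omega_1,\dots,\omega_\ell)=\frac{\prod_{j=1}^{\ell}\mu(\omega_j)}{\prod_{j=1}^{\ell-1}\nu(f_j)}.\tag{A2}$$

The $x$ reflection reverses the sequence and reflects each box. The other two reflections preserve both $\mu$ and $\nu$. None of them changes Eq. (A2), so $\mu'$ is good.

If a face has $A$ edges, each is linked with probability $q$, so $H(\nu)\le Ah(q)$. Hence

$$H(\mu')=\ell H(\mu)-(\ell-1)H(\nu)\ge\ell\,[H(\mu)-Ah(q)].\tag{A3}$$

Start from one site and glue along $x$, $y$, and $z$ in turn, with $A=1,\ell,\ell^2$. This gives a good distribution on a cube of side $\ell$ with entropy at least $\ell^3s_-$.

*(ii) Capping.* Take $\ell$ even. Add a plane of atoms outside each $x$ face, and tile it with disjoint four-membered rings. Each new atom has one $y$ link and one $z$ link. If it faces a dangling link, it accepts that link and is a pnictogen. Otherwise it is a chalcogen. No new dangling links appear.

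Repeat this for the $y$ faces of the enlarged box, and then for the $z$ faces. The result is a parent structure of side $\ell+2$ with no dangling links. The map is injective, so it preserves the entropy.

*(iii) Fixing the composition.* Choose $\ell$ so large that $1-[\ell/(\ell+2)]^3<\delta/2$. Pack a cube of side $L$ with $m=\lfloor L/(\ell+2)\rfloor^3$ independent capped blocks. Fill the remainder, a vanishing fraction of the volume, with four-membered rings.

By the law of large numbers, the probability $\eta$ that the composition misses the $\delta$ window tends to zero as $L\to\infty$. Each site has 27 allowed states, so conditioning on whether the window is missed gives

$$m\ell^3s_-\le\ln2+\ln\Omega+\eta L^3\ln27 .$$

Divide by $L^3$, and let $L\to\infty$ and then $\ell\to\infty$. This proves $s\ge s_-$.

**Derivation of Eq. (4).** For Pn$_{1-x}$Ch$_x$, we have $q=\frac12-\frac x6$ and $H(\pi)=h(x)+\ln8+x\ln\frac32$, which gives $s_-$.

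Put $\tau_a=-1$ if the incoming edge along axis $a$ is linked and $+1$ otherwise. With $b=x/3$, Eq. (2) becomes $P(\tau)=[1+b(\tau_1+\tau_2+\tau_3)]/8$. Let $Q$ be the product of its three marginals. Since $\ln y\le y-1$,

$$s_+-s_-=\sum_\tau P\ln\frac PQ\le\sum_\tau\frac{P^2}Q-1 .$$

Products of distinct variables $\xi_a=(\tau_a-b)/\sqrt{1-b^2}$ form an orthonormal basis under $Q$. Set $u=b^2/(1-b^2)\le x^2/8$. Under $P$, the single, double, and triple products have means $0$, $-u$, and $2u^{3/2}$. By Parseval's identity, the right side equals $3u^2+4u^3\le7x^4/128$.

## Appendix B: Chemically ordered networks

**Upper bound in Eq. (6).** First reveal the $3L^2$ edges that cross the periodic boundary, at an entropy cost of at most $3L^2\ln2$. Then apply the chain rule as in Eq. (A1).

The uniform ensemble is invariant under even translations and under the cubic group about any site. An odd site therefore contributes $s_+$ evaluated at $\rho_2=1$, which is $\frac14\ln3+\frac12\ln2$. An even site contributes $s_+$ at $\rho_3=\frac23$, $\rho_0=\frac13$, which is $\frac5{12}\ln5-\frac23\ln2$. There are $3N/5$ sites of each kind, and the bound follows.

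**Lower bound in Eq. (6).** Call $x+y+z \bmod 6$ the *level* of a site. In the layered arrangement, level 0 is vacant, levels 2 and 4 hold pnictogens, and the odd levels hold chalcogens. The vacancies cut each lattice line into segments Ch Pn Ch Pn Ch.

Each pnictogen needs one link along its segment, and no chalcogen may have two. Exactly one of the three chalcogens is thus left with a lone pair along the segment, and choosing it fixes both links. Each chalcogen must be chosen in exactly one of its three segments.

Layered structures are therefore in bijection with perfect matchings between segments and chalcogens. This bipartite graph is 3-regular, with $n=3N/5$ nodes on each side. By the theorem of Voorhoeve and Schrijver [14], every 3-regular bipartite graph with $n$ nodes on each side has at least $(4/3)^n$ perfect matchings.

**Proof of Eq. (7).** Define a reference layered structure by orienting the lone pairs on levels 1, 3, 5 along $y,x,z$, respectively. For chalcogens with coordinate parities (even, even, odd), use $z,x,y$ instead. The three chalcogens of a segment have equal coordinate parities, so each segment receives exactly one lone pair.

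Take as origin any vacancy whose coordinates are all even. In the reference structure:

- The pnictogen at $(2,0,0)$ is linked to $(1,0,0)$, $(2,1,0)$, and $(2,0,1)$.
- The pnictogens at $(1,1,0)$ and $(1,0,1)$ have their $x$ links to $(0,1,0)$ and $(0,0,1)$, respectively.
- The lone pair of $(0,1,0)$ lies along $y$, that of $(0,0,1)$ along $z$, and those of $(2,1,0)$ and $(2,0,1)$ along $x$.

Move the pnictogen from $(2,0,0)$ to the origin, and replace its links by links to $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$. Then reverse the $x$ links of $(1,1,0)$ and $(1,0,1)$, so that they reach $(2,1,0)$ and $(2,0,1)$.

The chalcogen at $(1,0,0)$ has reversed its $x$ link. Each of the other four chalcogens has lost one link and gained one along its former lone-pair axis. All states remain allowed.

The nine sites involved have distinct combinations of level and coordinate parities. Moves at different such vacancies therefore act on disjoint sets of sites and can be made independently. There are $L^3/24=N/20$ such vacancies, and different subsets of moves give different atomic arrangements.

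## Appendix C: Electronic spectrum

In a chemically ordered structure, listing the pnictogen orbitals first gives

$$\mathcal H=\begin{pmatrix}\epsilon&T\\T^\dagger&-\epsilon\end{pmatrix},\tag{C1}$$

where $T$ has $6N/5$ rows and $9N/5$ columns. Each singular value $\zeta$ of $T$ yields the levels $\pm\sqrt{\epsilon^2+\zeta^2}$. The remaining $3N/5$ levels lie at $-\epsilon$. The $18N/5$ electrons exactly fill these levels and the negative branch. Thus $E_g=\epsilon+\sqrt{\epsilon^2+\zeta_{\min}^2}$.

**Proof of Eq. (8).** Discard the columns of $T$ that belong to lone-pair orbitals. This cannot increase $\|T^\dagger v\|$ for any $v$. Label each remaining column by its link partner.

The resulting square matrix is a diagonal matrix of covalent integrals plus a matrix of secondary integrals. The latter has at most one entry in each row and column, so its norm is at most $t'$. Hence $\zeta_{\min}\ge t-t'$, also for nonuniform integrals. An additional Pn–Ch coupling preserves the form (C1) and lowers $\zeta_{\min}$ by at most $\kappa$.

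**Proof of Eq. (9).** Each pnictogen orbital has one linked and one unlinked chalcogen neighbor. Therefore $TT^\dagger=t^2+t'^2+J$, where $J$ couples collinear pnictogen orbitals two sites apart. Its entry is $t'^2$ if the intervening chalcogen has its lone pair on that line, and $tt'$ otherwise.

Each row of $J$ has at most two nonzero entries, neither exceeding $tt'$. Its eigenvalues $\lambda$ thus satisfy

$$|\lambda|\le2tt',\qquad\sum_\lambda\lambda^2\le\frac{12N}5(tt')^2 .\tag{C2}$$

The graph of $J$ consists of paths and of rings of even length $L/2$, so the nonzero eigenvalues come in pairs $\pm\lambda$. The levels at $-\epsilon$ contribute $-6N\epsilon/5$, which equals the $p$-electron energy of the isolated atoms. Consequently,

$$E=-2\sum_\lambda\sqrt{W^2+\lambda}=-\frac{12}5NW+\sum_{\lambda>0}G(\lambda).\tag{C3}$$

The power series of $G$ in $\lambda^2$ has no constant term and positive coefficients, and $2tt'<W^2$. It follows that $0\le G(\lambda)\le G(2tt')\,\lambda^2/(2tt')^2$. The positive eigenvalues account for half of the sum in Eq. (C2), which gives Eq. (9).

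**Proof of Eq. (10).** In a layered structure, $J$ has one $2\times2$ block per segment. Its eigenvalues are $\pm t'^2$ if the lone pair is central and $\pm tt'$ otherwise.

A level-3 chalcogen is central in all three of its segments, and no other chalcogen is central in any. Every layered structure therefore has exactly $N/5$ blocks of the first kind and $2N/5$ of the second. The spectra coincide, and Eq. (C3) gives Eq. (10).

**Proof of Eq. (11).** Let $\mathcal H_0$ be the Hamiltonian with $t'=0$. A linked orbital has at most one secondary contact, and a lone-pair orbital at most two. Let $D$ be the diagonal matrix equal to 1 on the former and 2 on the latter. The inequality $2|\psi_i\psi_j|\le|\psi_i|^2+|\psi_j|^2$ gives

$$\mathcal H_0-t'D\le\mathcal H\le\mathcal H_0+t'D,$$

and $D$ commutes with $\mathcal H_0$.

The bonding levels of $\mathcal H_0$ lie at or below $\epsilon-t$, its lone-pair levels at $-\epsilon$, and its antibonding levels at or above $t-\epsilon$. The bonding and lone-pair states together are as numerous as the electron pairs. Apply the min–max principle to their span and to its orthogonal complement. The highest occupied level of $\mathcal H$ is at most $\max\{\epsilon-t+t',\,2t'-\epsilon\}$, and the lowest empty level is at least $t-\epsilon-t'$. Subtraction yields Eq. (11).

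## References

1. A. Zhugayevych and V. Lubchenko, J. Chem. Phys. **133**, 234503 (2010); arXiv:1006.0771.
2. J. K. Burdett and T. J. McLarnan, J. Chem. Phys. **75**, 5764 (1981).
3. A. Zhugayevych and V. Lubchenko, J. Chem. Phys. **133**, 234504 (2010); arXiv:1006.0776, Sec. III.
4. V. Lubchenko, Adv. Phys. **64**, 283 (2015); arXiv:1511.05998.
5. A. Lukyanov and V. Lubchenko, J. Chem. Phys. **147**, 114505 (2017); A. Lukyanov, J. C. Golden, and V. Lubchenko, arXiv:1710.04362.
6. P. J. Camp, A. Fuertes, and J. P. Attfield, J. Am. Chem. Soc. **134**, 6762 (2012).
7. A. R. Overy *et al.*, arXiv:1508.05909.
8. D. Poulin and M. B. Hastings, Phys. Rev. Lett. **106**, 080403 (2011).
9. B. Szegedy, "An information theoretic approach to Sidorenko's conjecture," arXiv:1406.6738.
10. G. R. Blakley and P. Roy, Proc. Am. Math. Soc. **16**, 1244 (1965); E. Louidor and B. Marcus, arXiv:0903.1716.
11. D. Straszak and N. K. Vishnoi, "Belief propagation, Bethe approximation and polynomials," arXiv:1708.02581.
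12. D. Dong and V. Jain, arXiv:2609.02017. For an $n\times n$ nonnegative matrix whose support graph has girth at least $g$, the permanent lies between the Bethe permanent and $2^{2n/g}$ times that value.
13. D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).
14. M. Voorhoeve, Indag. Math. **41**, 83 (1979); A. Schrijver, J. Combin. Theory B **72**, 122 (1998).
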